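# HILBERT AND PICARD SCHEMES IN THE HIGHER VERLINDE CATEGORIES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The higher Verlinde categories $\mathrm{Ver}_{p^n}$, $1\le n\le\infty$, play in characteristic $p$ the part that super vector spaces play in characteristic zero, and each of them has its own algebraic geometry. We prove Grothendieck's existence theorems in these geometries. The Quot and Hilbert functors of a projective morphism are representable. In particular, so are the Grassmannian of an object, Coulembier's projective space functor, and the automorphism functor of a projective scheme. The Picard functor of a proper scheme with $H^0(\mathcal O)=\mathbf 1$ is representable by a group scheme with Lie algebra $H^1(\mathcal O)$. The usual constructions are not available, since even invertible modules need not be locally free. We replace them with a criterion which reduces representability to the case of ordinary parameter schemes and to deformation theory with injective coefficients.

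## 1. Introduction

Deligne [D2] showed that in characteristic zero every symmetric tensor category of moderate growth maps to super vector spaces. The geometry needed to study such categories is therefore supergeometry. In characteristic $p$ other targets are required: the Verlinde category $\mathrm{Ver}_p$ [Os], and the non-semisimple categories
$$\mathrm{Ver}_{p^2}\subset\mathrm{Ver}_{p^3}\subset\dots\subset\mathrm{Ver}_{p^\infty}=\bigcup_n\mathrm{Ver}_{p^n}$$
constructed in [BE, BEO, C1]. Benson, Etingof and Ostrik conjectured that these suffice. For finite tensor categories this was proved recently [CF, OAI].

The corresponding geometry is young. Venkatesh [V] studied schemes in $\mathrm{Ver}_p$. Coulembier [C2, C3] developed commutative algebra and scheme theory in any tensor category which is *geometrically reductive* and *maximally nilpotent*. These two properties were established for $\mathrm{Ver}_{2^\infty}$ in [CEO], and for all $p$ in [C4, CFNO]. Coulembier and Sherman [CS] proved that homogeneous spaces of affine algebraic groups exist as schemes.

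**Goal of the paper.** We construct the basic parameter spaces of [FGA] in this setting. For super vector spaces, Hilbert and Quot schemes were obtained by Moosavian and Zhou [MZ], and Hilbert and Picard schemes by Bruzzo, Hernández Ruipérez and Polishchuk [BHP]. Beyond that case we know of no general result, even for projective spaces. The functor $\mathbb P_V$ of an object $V$ is introduced in [C3], where it is proved to be a sheaf and one example in $\mathrm{Ver}_4^+$ is shown to be a scheme. The abstract Hilbert schemes of Artin and Zhang [AZ] involve only ordinary parameter rings, and so correspond to the largest ordinary subschemes of the spaces we want.

In both classical geometry and supergeometry the constructions rest on local freeness. It provides the cells of the Grassmannian and the flattening stratification, and it makes linear systems into projective bundles. In a non-semisimple category it fails, even for invertible modules over a local algebra (Example 2.3).

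Our method is to start from the largest ordinary subscheme, which classical theorems provide, and to thicken it by universal square-zero extensions. This is modelled on Schlessinger's construction of a hull [Sch], and on the principle that a derived moduli problem is representable if its truncation is and it has a good deformation theory ([L], [TV, Appendix C]). The use of compatibility with infinite products comes from Hall [H]. For super versions of Artin's criteria see [Ot].

Two points are specific to the present situation. First, deformations need only be understood with injective coefficients, for which the cohomology of the category disappears. Second, maximal nilpotence forces the tower of thickenings to stop, so that no algebraization theorem is needed.

**Structure of the paper.** Section 2 recalls the foundations and treats cohomology on projective space. Section 3 contains the representability criterion (Theorem 3.3). In Section 4 we construct Quot and Hilbert schemes (Theorem 4.2), and from them Grassmannians, projective spaces and schemes of morphisms. Section 5 constructs the Picard scheme of a proper, not necessarily projective, scheme over the ground field (Theorem 5.2). Up to that point the category is finite, and Section 6 extends the results to $\mathrm{Ver}_{p^\infty}$. The Appendix collects the properties of flat modules that we use.

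## 2. Basic algebraic geometry in a tensor category

### 2.1. Algebras and schemes

The ground field $k$ is algebraically closed of characteristic $p>0$. A *tensor category* is a $k$-linear abelian rigid symmetric monoidal category with $\mathrm{End}(\mathbf 1)=k$, whose objects have finite length. We always assume the following conditions of [C2].

- **(GR)** For every epimorphism $Y\to\mathbf 1$, the map $\mathrm{Sym}^nY\to\mathbf 1$ splits for some $n>0$.
- **(MN)** $\mathrm{Sym}\,L$ has finite length for every simple $L\not\simeq\mathbf 1$. For every non-split monomorphism $\mathbf 1\to Y$, the map $\mathbf 1\to\mathrm{Sym}^nY$ vanishes for some $n$.

*Until Section 6, $\mathcal C$ is a finite tensor category satisfying (GR) and (MN)*, for instance $\mathrm{Ver}_{p^n}$ with $n<\infty$.

Objects, algebras and modules are taken in $\mathrm{Ind}\,\mathcal C$, and the objects of $\mathcal C$ are called *compact*. Algebras are commutative unless stated otherwise. An object is *ordinary* if it is a sum of copies of $\mathbf 1$. Fix a compact projective generator $\Pi$ and put $\Lambda=\mathrm{End}(\Pi)^{\mathrm{op}}$. Then
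$$\omega=\mathrm{Hom}(\Pi,-)\colon\ \mathrm{Ind}\,\mathcal C\to\Lambda\text{-Mod}$$
is an equivalence of abelian categories. In particular, products are exact.

If $M$ is injective, then so is $Y\otimes M$ for every $Y$. For compact $Y$ this follows by duality. The general case follows because filtered colimits of injective $\Lambda$-modules are injective.

An algebra $A$ has a largest ordinary subalgebra $A^{\mathrm{inv}}=\mathrm{Hom}(\mathbf 1,A)$ and a largest ordinary quotient $\bar A=A/J_A$. Accordingly, a scheme $\mathcal X$ in the sense of [C3] comes with morphisms
$$X\hookrightarrow\mathcal X\to\mathcal X^{\mathrm{inv}},$$
where $X$ and $\mathcal X^{\mathrm{inv}}$ are ordinary schemes. One calls $X$ the *body* of $\mathcal X$. A scheme of finite type is called *algebraic*. We use the following results of [C2] and [CS, §2].

**Proposition 2.1.**

1. *A finitely generated algebra $A$ is noetherian and finite over $A^{\mathrm{inv}}$. The algebra $A^{\mathrm{inv}}$ is finitely generated, and $J_A$ is nilpotent.*
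2. *If $\mathcal X$ is algebraic, both $X\to\mathcal X$ and $\mathcal X\to\mathcal X^{\mathrm{inv}}$ are finite universal homeomorphisms.*
3. *A morphism $\mathcal X\to\mathcal Y$ of algebraic schemes is separated, affine, finite or proper if and only if $X\to Y$ is, and if and only if $\mathcal X^{\mathrm{inv}}\to\mathcal Y^{\mathrm{inv}}$ is.*

We call a functor *representable* if, on finitely generated algebras, it is the functor of points of a scheme locally of finite type.

### 2.2. Quasi-coherent sheaves

Quasi-coherent sheaves are given on affine open subschemes by modules, and coherent sheaves by finitely generated modules. For any algebra $A$, we regard sheaves on $\mathcal X_A=\mathcal X\times\mathrm{Spec}\,A$ as $\mathcal O_{\mathcal X}\otimes A$-modules.

The cohomology of a separated algebraic scheme is computed by the Čech complex of a finite affine cover. If $\mathcal F$ is coherent on $\mathcal X$, then $\omega\mathcal F$ is an ordinary coherent sheaf on $\mathcal X^{\mathrm{inv}}$, and $\omega H^i(\mathcal F)=H^i(\omega\mathcal F)$. Hence $H^i(\mathcal F)$ is compact when $\mathcal X$ is proper.

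**Lemma 2.2.** *Let $A$ be finitely generated, and let $u\colon\mathcal G\to\mathcal F$ be a morphism of coherent sheaves on an algebraic scheme over $A$, with $\mathcal F$ flat over $A$. If $u$ is an isomorphism on the fibre over a closed point, it is an isomorphism in a neighbourhood of that fibre.*

*Proof.* Let $\mathfrak m$ be the ideal of the point. By Proposition 2.1, a power of $\mathfrak m$ lies in $\mathfrak m^{\mathrm{inv}}A$. So a coherent sheaf with $\mathcal N=\mathfrak m\mathcal N$ satisfies $\omega\mathcal N=\mathfrak m^{\mathrm{inv}}\omega\mathcal N$, and it vanishes near the fibre by the ordinary Nakayama lemma. Apply this to $\mathrm{coker}\,u$ and then, using flatness, to $\ker u$. ∎

**Example 2.3.** Let $C\oplus I$ be a trivial square-zero extension of an algebra $C$. An extension of $C$-modules $0\to I\to L\to C\to0$ becomes a $(C\oplus I)$-module when $I$ acts through $L\to C$. By Lemma A.1, these are exactly the flat lifts of the module $C$. Tensor product corresponds to Baer sum, so all of them are invertible. Thus invertible modules trivialized modulo $I$ are classified by
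$$\mathrm{Ext}^1_C(C,I)=\mathrm{Ext}^1(\mathbf 1,I).$$
If $\mathcal C$ is not semisimple, this group is nonzero for some compact $I$. The local algebra $\mathbf 1\oplus I$ then has invertible modules with closed fibre $\mathbf 1$ which are not free. △

### 2.3. Projective morphisms and their cohomology

We write $\mathbb P^n$ for the ordinary projective space over $k$.

**Definition 2.4.** A morphism $\mathcal X\to\mathcal S$ of algebraic schemes is *projective* if its body $X\to S$ factors through a closed immersion into some $\mathbb P^n_S$.

Corollary 4.6 will show that over $k$ this agrees with the definition by embeddings.

**Lemma 2.5.** *If $\mathcal X\to\mathcal S$ is projective, there is a finite $\mathcal S$-morphism $\pi\colon\mathcal X\to\mathbb P^n\times\mathcal S$.*

*Proof.* A finite universal homeomorphism of ordinary algebraic schemes is a factor of a power of the relative Frobenius [K, Prop. 6.6]. So for some $q=p^r$, the Frobenius $X\to X^{(q)}$ factors through $\mathcal X^{\mathrm{inv}}$. The composition $\mathcal X\to\mathcal X^{\mathrm{inv}}\to X^{(q)}\to\mathbb P^n$ defines $\pi$. The body of $\pi$ is the given immersion followed by the Frobenius of $\mathbb P^n$, so $\pi$ is finite by Proposition 2.1. ∎

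Let $A$ be finitely generated and let $\mathcal F$ be coherent on $\mathbb P^n_A$. Apply Serre's theorems to $\omega\mathcal F$. For $m\gg0$ they show that $\mathcal F(m)$ is acyclic, and that there is an epimorphism $P\otimes\mathcal O(-m)\to\mathcal F$ with $P$ compact and projective.

**Proposition 2.6.** *Let $\mathcal F,\mathcal G$ be coherent on $\mathbb P^n_A$, with $\mathcal F$ flat over $A$.*

1. *For $m\gg0$ the module $W_m=H^0(\mathcal F(m))$ is dualizable, and for all $A$-modules $M$ the sheaf $\mathcal F(m)\otimes_AM$ is acyclic with global sections $W_m\otimes_AM$.*
2. *There is a finitely generated $A$-module $Q(\mathcal G)$ such that $\mathrm{Hom}(\mathcal G,\mathcal F\otimes_AM)=\mathrm{Hom}_A(Q(\mathcal G),M)$, naturally in $M$.*
3. *For each $u\colon\mathcal G\to\mathcal F$ there is an ideal $\mathfrak a\subset A$ such that a base change $A\to B$ kills $u$ if and only if it kills $\mathfrak a$.*

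*Proof.* (1) For $m\gg0$, the Čech complex of $\mathcal F(m)$ is a bounded complex of flat modules which is exact in positive degrees. Hence $W_m$ and all the modules of cycles are flat, and the augmented complex remains exact after tensoring with $M$. Since $W_m$ is finitely generated, it is dualizable by Lemma A.4.

(2) For $\mathcal G=P\otimes\mathcal O(-m)$ with $m\gg0$, take $Q(\mathcal G)=P\otimes W_m^\vee$. In general, present $\mathcal G$ as a cokernel of a map between two such sheaves, and take the cokernel of the corresponding map of modules.

(3) Take for $\mathfrak a$ the image of the map $Q(\mathcal G)\to A$ corresponding to $u$. ∎

## 3. A representability criterion

### 3.1. Homogeneous functors

In this section $F$ is a functor from all algebras to sets.

**Definition 3.1.** $F$ is *homogeneous* if
$$F(A'\times_AA'')\to F(A')\times_{F(A)}F(A'')$$
is bijective for every surjection $A'\to A$ with square-zero kernel and every morphism $A''\to A$. By induction, the same then holds for nilpotent kernels.

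Assume that $F$ is homogeneous. Let $R$ be an ordinary finitely generated algebra and let $x\in F(R)$. A *thickening* of $(R,x)$ is a surjection $B\to R$ with nilpotent kernel, together with a lift $\xi\in F(B)$ of $x$. Morphisms of thickenings are algebra maps over $R$ which respect the lifts.

For an $R$-module $M$, not necessarily ordinary, let $T_x(M)$ be the set of lifts of $x$ to $R\oplus M$. By homogeneity, $T_x$ preserves finite products, and so it is an additive functor to abelian groups. It is left exact, because a short exact sequence $0\to M'\to M\to M''\to0$ gives $R\oplus M'=(R\oplus M)\times_{R\oplus M''}R$.

An *extension* of $B$ by $M$ is a square-zero surjection $B'\to B$ with a $B$-linear identification of its kernel with $M$. It can be pushed out along any map $f\colon M\to M_1$, and we write $f_*B'$ for the result. There is an isomorphism
$$B'\times_BB'\simeq B'\times_R(R\oplus M).\tag{3.1}$$
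So the lifts of $\xi$ to $B'$, if there are any, form a torsor under $T_x(M)$, compatibly with pushouts.

**Definition 3.2.** $F$ *has a deformation theory* at $(R,x)$ if the following conditions hold.

- **(D1)** There is a finitely generated $R$-module $\Omega$ with a natural isomorphism $T_x(M)\simeq\mathrm{Hom}_R(\Omega,M)$ for injective $R$-modules $M$.
- **(D2)** For each finitely generated thickening $(B,\xi)$ there is an $R$-module $O$ with the following property. To each isomorphism class of extensions $B'$ of $B$ by an injective $R$-module $M$ one can assign a map $o(B')\colon O\to M$, compatibly with pushouts, which vanishes if and only if $\xi$ lifts to $B'$.

By left exactness, the isomorphism in (D1) extends to all $M$.

### 3.2. Statement of the criterion

**Theorem 3.3.** *Let $F$ be a homogeneous functor whose restriction to finitely generated algebras is a Zariski sheaf. Assume that:*

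1. *on ordinary finitely generated algebras, $F$ is represented by a $k$-scheme $Z$ locally of finite type;*
2. *$F$ has a deformation theory at every $(R,x)$.*

*Then $F$ is representable by a scheme locally of finite type with body $Z$.*

Let $\mathrm{Spec}\,R\subset Z$ be an affine open subscheme, with tautological element $x\in F(R)$. For finitely generated $A$, let $F_R(A)\subset F(A)$ consist of the elements for which $\mathrm{Spec}\,\bar A\to Z$ lands in $\mathrm{Spec}\,R$. Since $\mathrm{Spec}\,\bar A$ and $\mathrm{Spec}\,A$ have the same underlying space, the $F_R$ are open subfunctors which cover $F$. By gluing, it is enough to represent each $F_R$ by an affine scheme.

**Strategy 3.4.** Let $\mathcal N_n$ be the category of thickenings of $(R,x)$ whose kernel $I$ satisfies $I^{n+1}=0$.

1. By induction, we construct a finitely generated initial object $B_n$ of $\mathcal N_n$, beginning with $B_0=R$.
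2. We show that the tower $(B_n)$ is eventually constant.
3. We check that its stable value represents $F_R$.

### 3.3. The universal extension

Assume that $(B,\xi)$ is a finitely generated initial object of $\mathcal N_n$. A derivation $\delta\colon B\to M$ into an $R$-module defines a map $B\to R\oplus M$, and hence an element $[\delta]\in T_x(M)$.

**Lemma 3.5.** *If $[\delta]=0$, then $\delta=0$.*

*Proof.* For $n\ge1$ this follows from initiality. For $n=0$ the algebra $B=R$ is ordinary, so $\delta$ takes values in a finitely generated ordinary submodule $M_1\subset M$. By left exactness, $[\delta]$ already vanishes in $T_x(M_1)$. Now apply hypothesis (1) to $R\oplus M_1$. ∎

Let $E(M)$ be the set of isomorphism classes of pairs $(B',\xi')$, where $B'$ is an extension of $B$ by $M$ and $\xi'$ lifts $\xi$. A *section* of such a pair is an algebra section $B\to B'$ which carries $\xi$ to $\xi'$. Two sections differ by a derivation $\delta$ with $[\delta]=0$, so a pair has at most one section.

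**Lemma 3.6.** *There is an $R$-module $N$ with $E\simeq\mathrm{Hom}_R(N,-)$.*

*Proof.* By homogeneity, fibre product over $B$ gives an inverse to $E(M_1\oplus M_2)\to E(M_1)\times E(M_2)$. Hence $E$ is an additive functor to abelian groups. A pair is zero exactly when it has a section.

We first prove left exactness. Let $0\to M'\to M\to M''\to0$ be exact, and let $(C,\eta)\in E(M)$. Suppose its image $C/M'$ in $E(M'')$ has a section $s_0$. Then
$$B'=C\times_{C/M',\,s_0}B\tag{3.2}$$
carries the element $(\eta,\xi)$ by homogeneity, and this pair is a preimage in $E(M')$.

Now suppose that $(C,\eta)$ is the pushout of some $(B',\xi')\in E(M')$ and has a section $s$. The map $s_0\colon B=B'/M'\to C/M'$ is a section for which (3.2) holds. By uniqueness, $s$ reduces to $s_0$, so $s$ factors through $B'$. Homogeneity applied to (3.2) shows that it carries $\xi$ to $\xi'$. Thus $E(M')\to E(M)$ is injective.

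Next let $M=\prod M_\alpha$ be a product of injective modules, and let $(B_\alpha,\xi_\alpha)\in E(M_\alpha)$. Products are exact, so the fibre product $B'$ of all the $B_\alpha$ over $B$ is an extension by $M$ with pushouts $B_\alpha$. All components of $o(B')$ vanish, so $\xi$ lifts to $B'$. By (D1) we have $T_x(M)=\prod T_x(M_\alpha)$, so the lift can be adjusted to induce every $\xi_\alpha$. Hence $E(M)\to\prod E(M_\alpha)$ is surjective.

If $(B',\xi')$ lies in the kernel, the sections of its pushouts assemble to an algebra section $s\colon B\to B'$. The difference between $s_*\xi$ and $\xi'$ in $T_x(M)$ has zero components, so $s$ is a section of the pair.

Thus $E$ preserves products of injectives. Using injective copresentations, it follows that $E$ preserves all products, and hence all limits. The category of $R$-modules in $\mathrm{Ind}\,\mathcal C$ is the module category of the ring $\Lambda\otimes R$. By Watts' theorem [W], a limit-preserving functor from a module category to abelian groups is corepresentable. ∎

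**Proposition 3.7.** *The universal element $(B^+,\xi^+)\in E(N)$ is a finitely generated initial object of $\mathcal N_{n+1}$. If $I_+$ is the kernel of $B^+\to R$, then $N=I_+^{n+1}$.*

*Proof.* We have $I_+^{n+1}\subset N$ and $I_+N=0$, so $B^+$ lies in $\mathcal N_{n+1}$. The quotient $B^+/I_+^{n+1}$ lies in $\mathcal N_n$, so by initiality of $B$ it has a section. It is classified by the projection $N\to N/I_+^{n+1}$, which must therefore vanish. Thus $N=I_+^{n+1}$.

Let $(A,\eta)\in\mathcal N_{n+1}$ have kernel $I$, and put $M=I^{n+1}$. There is a unique morphism $B\to A/M$, and homogeneity makes $C=A\times_{A/M}B$ an element of $E(M)$. Every morphism $B^+\to A$ sends $N=I_+^{n+1}$ into $M$. So morphisms $B^+\to A$ are the same as morphisms $B^+\to C$ over $B$.

The latter consist of a map $f\colon N\to M$ and an isomorphism of pairs $f_*B^+\simeq C$. By Lemma 3.6, exactly one $f$ admits such an isomorphism. Two morphisms with the same $f$ differ by a derivation $\delta\colon B\to M$. By (3.1) we have $[\delta]=0$, so $\delta=0$. This proves initiality.

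It remains to prove finite generation. Suppose $n=0$. Initiality gives
$$\mathrm{Der}(B^+,-)=T_x=\mathrm{Hom}_R(\Omega,-)$$
on $R$-modules, so every derivation factors through $\Omega$. Choose a finitely generated subalgebra $C\subset B^+$ which surjects onto $R$. Then
$$B^+/(N\cap C)\simeq R\oplus N/(N\cap C).$$
The projection onto the second summand is a surjective derivation. Hence $N/(N\cap C)$ is a finitely generated module, and $B^+$ is a finitely generated algebra.

Suppose $n\ge1$. Then $B^+/I_+^2$ is a quotient of $B$, so some finitely generated subalgebra $C\subset B^+$ surjects onto it. Any such $C$ satisfies $I_+^j\subset C+I_+^{j+1}$ for all $j$, and therefore $C=B^+$. ∎

### 3.4. Stabilization and end of the proof

We now have initial objects $B_n\in\mathcal N_n$. Write $I_n$ for the kernel of $B_n\to R$. Then $B_n/I_n^{m+1}=B_m$ for $m\le n$.

**Proposition 3.8.** *One has $I_n=J_{B_n}$ for all $n$. There is an integer $r$ such that $B_n=B_r$ for all $n\ge r$.*

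*Proof.* Since $R$ is ordinary, $J_{B_n}\subset I_n$, so $\bar B_n$ is an ordinary thickening. By hypothesis (1), its distinguished element is induced by a morphism of thickenings $R\to\bar B_n$. By initiality, the projection $B_n\to\bar B_n$ then factors through $R$. Hence $I_n=J_{B_n}$.

Choose a compact projective object $P$ and a surjection $S=\mathrm{Sym}\,P\to B_1$. It lifts to $S\to B_n$ because $P$ is projective. The lift is surjective by the last argument in the proof of Proposition 3.7, so it maps $J_S$ onto $J_{B_n}=I_n$. By Proposition 2.1 we have $J_S^{r+1}=0$ for some $r$. Hence $I_n^{r+1}=0$ for all $n$. ∎

*End of the proof of Theorem 3.3.* The thickening $(B,\xi)=B_r$ is initial among all thickenings, and $\bar B=R$. Let $A$ be finitely generated and let $\eta\in F_R(A)$, with associated map $\varphi\colon R\to\bar A$. Since $J_A$ is nilpotent, homogeneity makes $A\times_{\bar A}R$ a thickening, with element $(\eta,x)$.

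Any map $B\to A$ carrying $\xi$ to $\eta$ induces $\varphi$ on the largest ordinary quotients. Such maps are therefore the same as morphisms of thickenings $B\to A\times_{\bar A}R$, and there is exactly one of these. So $\mathrm{Spec}\,B$ represents $F_R$. ∎

## 4. The Hilbert scheme

### 4.1. The Quot and Hilbert functors

Let $\mathcal X\to\mathcal S$ be projective and let $\mathcal E$ be coherent on $\mathcal X$.

**Definition 4.1.** The functor $\mathrm{Quot}_{\mathcal E/\mathcal X/\mathcal S}$ sends an algebraic $\mathcal S$-scheme $\mathcal T$ to the set of coherent quotients of $\mathcal E_{\mathcal T}$ which are flat over $\mathcal T$. For $\mathcal E=\mathcal O_{\mathcal X}$ it is the *Hilbert functor* of flat families of closed subschemes.

### 4.2. Statement of the existence theorem

**Theorem 4.2.** *The functor $\mathrm{Quot}_{\mathcal E/\mathcal X/\mathcal S}$ is representable by a disjoint union of proper $\mathcal S$-schemes, each of which is projective over every affine open subscheme of $\mathcal S$. In particular, this holds for the Hilbert functor.*

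Fix $\pi$ as in Lemma 2.5. The pieces of the disjoint union are indexed by the Hilbert polynomial of the ordinary sheaf $\omega(\pi_*\mathcal F)$, where $\mathcal F$ is the quotient at a closed point.

**Lemma 4.3.** *It is enough to prove Theorem 4.2 for $\mathcal S=\mathrm{Spec}\,k$, $\mathcal X=\mathbb P^n$ and $\mathcal E=V\otimes\mathcal O(-m)$, with $V$ compact.*

*Proof.* The functor is a Zariski sheaf, so we may assume that $\mathcal S$ is affine. After any base change, $\pi_*$ identifies flat quotients of $\mathcal E$ with those flat quotients of $\pi_*\mathcal E$ whose kernel is a $\pi_*\mathcal O_{\mathcal X}$-submodule. Choose an exact sequence
$$0\to\mathcal N\to V\otimes\mathcal O(-m)\to\pi_*\mathcal E\to0$$
on $\mathbb P^n\times\mathcal S$. Let $\mathcal F$ be the universal quotient over $\mathrm{Quot}_{V\otimes\mathcal O(-m)/\mathbb P^n/k}\times\mathcal S$.

By Proposition 2.6(3), the vanishing of $\mathcal N\to\mathcal F$ defines a closed subscheme. Over it, $\mathcal F$ is a quotient of $\pi_*\mathcal E$. The kernel $\mathcal K$ of this quotient commutes with base change, since $\mathcal F$ is flat. The vanishing of $\pi_*\mathcal O_{\mathcal X}\otimes\mathcal K\to\mathcal F$ defines a further closed subscheme, which represents the required functor. ∎

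### 4.3. Existence of the Quot scheme

Let $\mathcal E=V\otimes\mathcal O(-m)$ on $\mathbb P^n$. For an arbitrary algebra $A$, let $F(A)$ be the set of quasi-coherent $A$-flat quotients of $\mathcal E_A$. The next result completes the proof of Theorem 4.2.

**Proposition 4.4.** *$F$ satisfies the hypotheses of Theorem 3.3, and $Z$ is a disjoint union of projective schemes indexed by Hilbert polynomials.*

*Proof.* The sheaf property is clear. For homogeneity, apply Lemma A.2 to the sections over affine open subsets of $\mathbb P^n$. It glues compatible flat quotients over $A'$ and $A''$ to a flat sheaf over $A'\times_AA''$ with a map from $\mathcal E$, uniquely. This map is surjective, because it is so modulo a square-zero ideal.

Let $R$ be ordinary. By Lemma A.4(2), $F(R)$ is the set of $R$-flat quotients of $\omega\mathcal E\otimes R$ with $\Lambda$-stable kernel. Stability amounts to the vanishing of finitely many maps into a flat sheaf. So $Z$ exists and is a closed subscheme of Grothendieck's Quot scheme of $\omega\mathcal E$ [FGA].

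Let $(B,\xi)$ be a finitely generated thickening of some $(R,x)$, given by
$$0\to\mathcal K\to\mathcal E_B\to\mathcal F\to0.$$
Let $B'$ be an extension of $B$ by $M$. By Lemmas A.1 and A.3, the lifts of $\xi$ to $B'$ are the splittings of an extension
$$0\to\mathcal F\otimes_BM\to\widetilde{\mathcal K}\to\mathcal K\to0,\tag{4.1}$$
whose formation commutes with pushouts in $M$. For $B=R$ and $B'=R\oplus M$ this gives
$$T_x(M)=\mathrm{Hom}(\mathcal K,\mathcal F\otimes_RM)=\mathrm{Hom}_R(Q(\mathcal K),M),$$
which is (D1).

For (D2), choose $0\to\mathcal K_1\to\mathcal G\to\mathcal K\to0$ with $\mathcal G=P\otimes\mathcal O(-l)$, where $P$ is compact and projective and $l\gg0$. Every extension of $\mathcal G$ by $\mathcal F\otimes_BM$ splits, since $H^1(\mathcal F(l)\otimes_BM)=0$ and $P$ is projective. Therefore
$$\mathrm{Ext}^1(\mathcal K,\mathcal F\otimes_BM)=\mathrm{coker}\big(\mathrm{Hom}_B(Q(\mathcal G),M)\to\mathrm{Hom}_B(Q(\mathcal K_1),M)\big).$$
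When $M$ is an injective $R$-module, this group is $\mathrm{Hom}_R(O,M)$, where
$$O=\ker\big(Q(\mathcal K_1)\otimes_BR\to Q(\mathcal G)\otimes_BR\big).$$
Let $o(B')$ be the class of (4.1). ∎

### 4.4. Grassmannians and projective spaces

For a compact object $V$, let $\mathrm{Gr}_V(A)$ be the set of dualizable quotients of $A\otimes V^*$. Following [C3, §3.2], let $\mathbb P_V(A)$ be the subset of invertible quotients.

**Corollary 4.5.** *$\mathrm{Gr}_V$ is a projective scheme, whose body is the scheme of $\Lambda$-submodules of $\omega(V^*)$. The functor $\mathbb P_V$ is an open and closed subscheme of it.*

*Proof.* The first statement is the case $n=0$ of Proposition 4.4, together with Lemma A.4(1).

Let $N$ be a dualizable module over a finitely generated algebra. Its fibre $N_t$ at a closed point is invertible exactly when $\dim\omega(N_t^*\otimes N_t)=\dim\omega(\mathbf 1)$. The left side is locally constant by Lemma A.4(2). If all the fibres are invertible, then $N$ is invertible, by Lemma 2.2 applied to the evaluation map. ∎

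Dualizable modules are finitely presented, so these two functors commute with filtered colimits. Corollary 4.5 therefore describes their values on all algebras.

**Corollary 4.6.** *An algebraic scheme $\mathcal X$ is a closed subscheme of some $\mathbb P_V$ if and only if its body is projective.*

*Proof.* Necessity follows from Corollary 4.5. Conversely, take $\pi\colon\mathcal X\to\mathbb P^n$ finite. Choose $m\ge1$ such that $W=H^0(\pi^*\mathcal O(m))$ generates $(\pi_*\mathcal O_{\mathcal X})(m)$ over $\mathcal O_{\mathbb P^n}$. This gives a morphism $\mathcal X\to\mathbb P_{W^*}$.

The locus where the section $x_i^m\colon\mathbf 1\to W$ trivializes the universal quotient is the open subscheme $\mathrm{Spec}\big(\mathrm{Sym}\,W/(x_i^m-1)\big)$. Its preimage is $\pi^{-1}(x_i\ne0)$, whose coordinate algebra is generated by $x_i^{-m}W$. So the morphism is an immersion, and it is closed because $\mathcal X$ is proper. ∎

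The corresponding statement for superschemes in characteristic zero is false, as supergrassmannians show [PS].

### 4.5. Schemes of morphisms

**Corollary 4.7.** *Let $\mathcal X,\mathcal Y$ be projective over $\mathcal S$, with $\mathcal X$ flat. The functors of $\mathcal S$-morphisms and of $\mathcal S$-isomorphisms from $\mathcal X$ to $\mathcal Y$ are representable by open subschemes of the Hilbert scheme of $\mathcal X\times_{\mathcal S}\mathcal Y$. In particular, the automorphism functor of a projective scheme over $k$ is a group scheme locally of finite type.*

*Proof.* Let $q\colon\mathcal Z\to\mathcal W$ be a morphism of proper schemes over an algebraic scheme $\mathcal T$, with $\mathcal Z$ flat. Suppose that $q_t$ is an isomorphism for a closed point $t$. Over a neighbourhood of $t$ the body of $q$ is proper and quasi-finite, so $q$ is finite there. By Lemma 2.2 and properness, $\mathcal O_{\mathcal W}\to q_*\mathcal O_{\mathcal Z}$ is an isomorphism over a smaller neighbourhood. Hence the condition that $q$ become an isomorphism is represented by an open subscheme of $\mathcal T$.

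Apply this to the projection of the universal subscheme to $\mathcal X$. The resulting open subscheme parametrizes graphs of morphisms. Then apply it to the universal morphism. ∎

## 5. The Picard scheme

### 5.1. The Picard functor

Let $\mathrm{Pic}(\mathcal Y)$ be the group of isomorphism classes of quasi-coherent sheaves on $\mathcal Y$ which are invertible for the tensor product. By Example 2.3, they need not be locally trivial.

**Definition 5.1.** The *Picard functor* of $\mathcal X$ is $\mathrm{Pic}_{\mathcal X}(A)=\mathrm{Pic}(\mathcal X_A)/\mathrm{Pic}(\mathrm{Spec}\,A)$.

**Theorem 5.2.** *Let $\mathcal X$ be a proper algebraic scheme with $H^0(\mathcal O_{\mathcal X})=\mathbf 1$. Then $\mathrm{Pic}_{\mathcal X}$ is representable by a commutative group scheme locally of finite type. Its tangent space at the identity is $H^1(\mathcal O_{\mathcal X})$.*

For $\mathcal C=\mathrm{Vec}$ this is contained in the theorems of Grothendieck and Murre [FGA, Mu]. The proof occupies the rest of this subsection and the next two.

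Fix a closed point $e$ of $\mathcal X$. A *rigidification* of an invertible sheaf $\mathcal L$ on $\mathcal X_A$ is an isomorphism $e^*\mathcal L\simeq A$. Since $H^0(\mathcal O_{\mathcal X}\otimes A)=A$, we have
$$\mathrm{End}(\mathcal L)=A^{\mathrm{inv}}=\mathrm{End}(e^*\mathcal L).$$
So $\mathrm{Pic}_{\mathcal X}(A)$ is the set of isomorphism classes of rigidified invertible sheaves, and these have no nontrivial automorphisms. In particular, the functor is a Zariski sheaf.

It is also homogeneous. For $\mathcal U\subset\mathcal X$ affine, tensoring with $\mathcal O(\mathcal U)$ preserves fibre products of algebras. Invertible modules are flat, and the equivalence of Lemma A.2 is monoidal. Hence it glues invertible sheaves, and likewise their rigidifications.

### 5.2. Representability over ordinary algebras

**Lemma 5.3.** *Let $R$ be ordinary and finitely generated, and let $\mathcal L$ be coherent on $\mathcal X_R$ and flat over $R$. If $\mathcal L_t$ is invertible for a closed point $t$, then $\mathcal L$ is invertible over a neighbourhood of $t$.*

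*Proof.* Let $\mathcal U\subset\mathcal X$ be affine, and put $C=\mathcal O(\mathcal U)\otimes R$ and $L=\mathcal L(\mathcal U)$. Resolve $L$ by modules $G_i=C\otimes P_i$, with $P_i$ compact and projective. By flatness, the fibre of this resolution at $t$ resolves $L_t$.

The functors $T^i(N)=H^i(\omega G_\bullet^\vee\otimes_RN)$ on ordinary finitely generated $R$-modules form a $\delta$-functor. Since $L_t\otimes\Pi$ is a projective $C_t$-module,
$$T^1(k(t))=\mathrm{Ext}^1_{C_t}(L_t\otimes\Pi,C_t)=0.$$
Nakayama's lemma for half-exact functors [OB] says that a linear half-exact functor with finitely generated values, relative to a local map of noetherian local rings, vanishes if it kills the residue field. So $T^1$ vanishes after localization at any point of the fibre, and $T^0$ is right exact there. This means that $(L^\vee)_t=(L_t)^\vee$.

Hence $\mathcal L^\vee\otimes\mathcal L\to\mathcal O$ is an isomorphism on the fibre. We conclude by Lemma 2.2 and properness. ∎

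**Proposition 5.4.** *On ordinary finitely generated algebras, $\mathrm{Pic}_{\mathcal X}$ is represented by a $k$-scheme locally of finite type.*

*Proof.* The ordinary scheme $Y=\mathcal X^{\mathrm{inv}}$ is proper. Consider the noncommutative coherent $\mathcal O_Y$-algebra $\mathcal A$ defined on affine open sets by
$$\mathcal A(\mathcal U)=\mathrm{End}_{\mathcal O(\mathcal U)}\big(\mathcal O(\mathcal U)\otimes\Pi\big)^{\mathrm{op}}.$$
The module $\mathcal O(\mathcal U)\otimes\Pi$ is a finitely generated projective generator. So, for ordinary finitely generated $R$, the functor $\omega$ identifies coherent sheaves on $\mathcal X_R$ with coherent $\mathcal A\otimes R$-modules on $Y_R$. It preserves and reflects $R$-flatness by Lemma A.4(2).

We use two classical facts. The stack of flat families of coherent sheaves on $Y$ is algebraic and locally of finite type, with affine diagonal [H, §8]. Homomorphisms from a coherent family on $Y$ to a flat one are represented by a scheme which is affine and of finite type over the base [St, Tag 08K6].

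An $\mathcal A$-module structure on $\mathcal F$ is a homomorphism $\mathcal A\otimes\mathcal F\to\mathcal F$ subject to closed conditions. So flat families of $\mathcal A$-modules also form an algebraic stack locally of finite type with affine diagonal. By Lemma 5.3, the invertible sheaves form an open substack.

A rigidification is a $\Lambda$-linear isomorphism between the vector bundles $\omega(e^*\mathcal L)$ and $\omega(\mathbf 1)\otimes R$. These isomorphisms form an affine scheme of finite type over $R$. Hence rigidified sheaves form a quasi-separated algebraic stack locally of finite type.

This stack has no nontrivial automorphisms, so it is an algebraic space, and tensor product makes it a group. A quasi-separated group algebraic space locally of finite type over a field is a scheme [Ar, Lemma 4.2]. ∎

### 5.3. Construction of the Picard scheme

**Lemma 5.5.** *Let $C'\to C$ be a surjection whose kernel $I$ has square zero and is injective as an object of $\mathrm{Ind}\,\mathcal C$.*

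1. *Every isomorphism between the reductions of two invertible $C'$-modules lifts. The automorphisms which lift the identity form the group $1+I^{\mathrm{inv}}$.*
2. *Every invertible $C$-module lifts to an invertible $C'$-module.*

*Proof.* Let $N'$ be a flat lift of the module $C$. The sequence $0\to I\to N'\to C\to0$ splits as a sequence of objects. So the unit of $C$ lifts to a map $\mathbf 1\to N'$, which gives $C'\simeq N'$ by Lemma A.1. Applied to $L_1^{-1}\otimes L_2$, this proves the first assertion of (1). The second follows from $\mathrm{End}(L_1)=(C')^{\mathrm{inv}}$.

For (2), choose $0\to K\to C\otimes P\to L\to0$ with $P$ projective. Tensoring with $L$ is an equivalence, so
$$\mathrm{Ext}^1_C(K,I\otimes_CL)=\mathrm{Ext}^2_C(L,I\otimes_CL)=\mathrm{Ext}^2_C(C,I)=\mathrm{Ext}^2(\mathbf 1,I)=0.$$
By Lemmas A.3 and A.1, $L$ has a flat lift. So does $L^{-1}$. The tensor product of the two lifts is a flat lift of $C$, and is therefore trivial. ∎

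*End of the proof of Theorem 5.2.* It remains to verify (D1) and (D2). Let $(B,\xi)$ be a thickening of $(R,x)$, with $\xi$ represented by a rigidified sheaf $\mathcal L$. Let $B'$ be an extension of $B$ by an injective $R$-module $M$. Then $\xi$ lifts to $B'$ if and only if $\mathcal L$ lifts to an invertible sheaf.

Since $R\otimes-$ is exact, $M$ is injective as an object, and hence so is every $Y\otimes M$. This has two consequences. Lemma 5.5 applies to $\mathcal O(\mathcal U)\otimes B'\to\mathcal O(\mathcal U)\otimes B$ for every affine $\mathcal U$. Also, the functor $Y\mapsto(Y\otimes M)^{\mathrm{inv}}$ is exact.

Let $\check C^\bullet$ be the Čech complex of $\mathcal O_{\mathcal X}$ for a finite affine cover. Its cohomology is compact, so
$$H^i\big((\check C^\bullet\otimes M)^{\mathrm{inv}}\big)=\big(H^i(\mathcal O_{\mathcal X})\otimes M\big)^{\mathrm{inv}}=\mathrm{Hom}_R\big(R\otimes H^i(\mathcal O_{\mathcal X})^*,M\big).\tag{5.1}$$

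By Lemma 5.5 we can choose lifts of $\mathcal L$ on the members of the cover, and isomorphisms between them on the overlaps which lift the identity. On triple overlaps these give a 2-cocycle in $(\check C^\bullet\otimes M)^{\mathrm{inv}}$. Since local lifts are unique up to isomorphism, its class is independent of the choices and vanishes exactly when a global lift exists. The class is compatible with pushouts. By (5.1), this proves (D2), with $O=R\otimes H^2(\mathcal O_{\mathcal X})^*$.

Now take $B=R$ and $B'=R\oplus M$. The same argument classifies the lifts of $\mathcal L$, up to isomorphisms inducing the identity of $\mathcal L$, by the group (5.1) for $i=1$. By Lemma 5.5(1), the rigidification of $\mathcal L$ extends to each lift. An isomorphism of rigidified lifts necessarily induces the identity of $\mathcal L$. So this group is $T_x(M)$, and (D1) holds with $\Omega=R\otimes H^1(\mathcal O_{\mathcal X})^*$.

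Theorem 3.3 now gives representability. Taking $R=k$ identifies the tangent space. ∎

Every compact object $V$ occurs as such a tangent space: take $\mathbb P^1$ with structure sheaf the square-zero extension $\mathcal O\oplus(V\otimes\mathcal O(-2))$.

### 5.4. An example of non-representability

**Example 5.6.** If $\mathcal C$ is not semisimple, the hypothesis on $H^0$ cannot be dropped, even for ordinary $\mathcal X$. Take $\mathcal X=\mathrm{Spec}\,k[\varepsilon]/(\varepsilon^2)$. By Example 2.3,
$$\mathrm{Pic}_{\mathcal X}(A)=\mathrm{Ext}^1(\mathbf 1,A).$$
Choose a compact $M$ with $\mathrm{Ext}^1(\mathbf 1,M)\neq0$, and embed it in a compact injective $M'$. The map $\mathrm{Pic}_{\mathcal X}(\mathbf 1\oplus M)\to\mathrm{Pic}_{\mathcal X}(\mathbf 1\oplus M')$ is not injective. For the functor of points of a scheme it would be. △

## 6. Extension to $\mathrm{Ver}_{p^\infty}$

Tensor subcategories are understood to be full and closed under subquotients. They inherit (GR) and (MN).

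**Theorem 6.1.** *Theorems 4.2 and 5.2 hold in every tensor category which satisfies (GR) and (MN) and is a directed union of finite tensor subcategories, in particular in $\mathrm{Ver}_{p^\infty}$. The representing scheme can be computed in any finite tensor subcategory containing the data.*

Hence Grassmannians, projective spaces and schemes of morphisms exist in $\mathrm{Ver}_{p^\infty}$. It also follows that, for ordinary data, the schemes of Theorems 4.2 and 5.2 are the classical ones.

**Lemma 6.2.** *Let $\mathcal C\subset\mathcal D$ be finite. There are a finitely generated algebra $H$ in $\mathcal D$ and $H$-linear automorphisms $g_Y$ of $Y\otimes H$, natural in $Y\in\mathrm{Ind}\,\mathcal D$ and compatible with tensor products, such that $g_Y=\mathrm{id}$ if and only if $Y\in\mathrm{Ind}\,\mathcal C$.*

*Proof.* Such families of automorphisms are the $H$-points of Deligne's fundamental group $\pi(\mathcal D)$ [D1, §8], which is finite. The restriction map $\pi(\mathcal D)\to\pi(\mathcal C)$ is given by an inclusion of Hopf algebras [CEO, §4]. Under (GR) and (MN), a commutative Hopf algebra is faithfully flat over its Hopf subalgebras [C2].

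Let $\mathrm{Spec}\,H$ be the kernel of the restriction map, and let $g$ be its universal point. If $g_Y=\mathrm{id}$, the action of $\pi(\mathcal D)$ on $Y$ descends to $\pi(\mathcal C)$. By [D1, Thm. 8.17], $\mathcal C$ is the category of objects of $\mathcal D$ with an action of $\pi(\mathcal C)$ inducing the canonical action of $\pi(\mathcal D)$. So all compact subobjects of $Y$ lie in $\mathcal C$. The converse is clear. ∎

*Proof of Theorem 6.1.* Algebraic schemes and coherent sheaves are defined over finite subcategories. Invertibility of a coherent sheaf does not depend on the ambient category, because the dual can be computed from a finite presentation.

The same is true of flatness for a coherent sheaf $\mathcal F$ on $\mathbb P^n_A$. Indeed, if $\mathcal F$ is flat in a finite subcategory, the modules $W_m$ of Proposition 2.6 are dualizable for $m\gg0$. They are then flat in every larger category, and the sections of $\mathcal F$ over the standard affine open sets are filtered colimits of them.

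So the functor in the union is the union of the functors in the finite subcategories. It suffices to prove the following claim. If the data lie in $\mathcal C$, and $\mathcal D\supset\mathcal C$ is finite, then the representing scheme in $\mathcal D$ and its universal family lie in $\mathcal C$. That scheme then represents the functor in every category between $\mathcal C$ and $\mathcal D$, so it does not depend on $\mathcal D$.

Let $\mathrm{Spec}\,B$ be an affine open subscheme of the representing scheme. Let $\mathcal F$ be the universal quotient, or the universal rigidified sheaf, over $B$. Take $H$ and $g$ as in Lemma 6.2. Then $g_B$ is an automorphism of the algebra $B\otimes H$, and $g_{\mathcal F}$ is a $g_B$-semilinear automorphism of $\mathcal F\otimes H$. Since $g$ acts trivially on the data, $g_{\mathcal F}$ is $\mathcal O_{\mathcal X}$-linear and respects the quotient map or the rigidification.

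Therefore the inclusion $B\to B\otimes H$ and its composition with $g_B$ classify the same family, and so $g_B=\mathrm{id}$. Now $g_{\mathcal F}$ is an automorphism of a quotient or of a rigidified sheaf, so it is also the identity. By Lemma 6.2, both $B$ and $\mathcal F$ lie in $\mathrm{Ind}\,\mathcal C$. ∎

## Appendix A. Auxiliary results on flat modules

Here $\mathcal C$ is again finite. The modules $C\otimes Y$ are flat, and they are projective when $Y$ is. So Tor and Ext have their usual properties.

### A.1. Square-zero extensions

Let $C'\to C$ be a surjection with square-zero kernel $I$.

**Lemma A.1.** *A $C'$-module $N'$ is flat if and only if $N=N'/IN'$ is flat over $C$ and $I\otimes_CN\to N'$ is injective. A map to a flat $C'$-module is an isomorphism if it is so modulo $I$.*

*Proof.* The conditions are clearly necessary. Conversely, injectivity gives $\mathrm{Tor}_1^{C'}(N',C\otimes Y)=0$ for all $Y$. For an exact sequence of $C$-modules $0\to Z_1\to C\otimes Y\to Z\to0$, we get
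$$\mathrm{Tor}_1^{C'}(N',Z)=\ker(N\otimes_CZ_1\to N\otimes Y)=0.$$
Every $C'$-module is an extension of two $C$-modules, so $N'$ is flat.

For the last statement, the cokernel vanishes modulo $I$ and is therefore zero. By flatness, the same then holds for the kernel. ∎

The next statement is the counterpart of [Sch, Lemma 3.4].

**Lemma A.2.** *Let $C''\to C$ be any morphism and put $D=C'\times_CC''$. Base change is an equivalence from flat $D$-modules to triples consisting of a flat $C'$-module $N'$, a flat $C''$-module $N''$, and an isomorphism between their base changes to $C$.*

*Proof.* Given a triple with common base change $N_0$, put $N=N'\times_{N_0}N''$. The kernel of $D\to C''$ is $I$, and there is an exact sequence
$$0\to IN'\to N\to N''\to0.$$
The map $C'\otimes_DN\to N'$ is surjective modulo $I$, hence surjective. So $IN=IN'$ and $N/IN=N''$. Moreover
$$I\otimes_{C''}N''=I\otimes_CN_0\simeq IN'.$$
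By Lemma A.1, $N$ is flat and $C'\otimes_DN\simeq N'$.

Conversely, tensor the sequence $0\to D\to C'\oplus C''\to C\to0$ with a flat $D$-module. This shows that the module is the fibre product of its base changes. ∎

**Lemma A.3.** *Let $G'$ be a flat $C'$-module, and let $0\to K\to G'/IG'\to N\to0$ be exact. Let $K'\subset G'$ be the preimage of $K$. There is an exact sequence of $C$-modules*
$$0\to I\otimes_CN\to K'/IK'\to K\to0.$$
*Its splittings correspond bijectively to the quotients $N'$ of $G'$ which lift $N$ and for which $I\otimes_CN\to N'$ is injective.*

*Proof.* We have $IG'=I\otimes_C(G'/IG')$, and $IK'$ is the image of $I\otimes_CK$. This gives the sequence.

A quotient $G'/L$ lifts $N$ exactly when $L+IG'=K'$, and then $IK'=IL\subset L$. The injectivity condition says that $L\cap IG'=IK'$. Together, these conditions say that $L/IK'$ is a complement to $I\otimes_CN$. ∎

### A.2. Two criteria for flatness

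**Lemma A.4.**

1. *A finitely generated module over a finitely generated algebra $A$ is flat if and only if it is dualizable. Its dual is finitely generated.*
2. *A module $N$ over an ordinary algebra $R$ is flat if and only if $\omega N$ is a flat $R$-module.*

*Proof.* (1) Dualizable modules are flat. Conversely, let $N$ be flat and finitely generated, and consider the natural map
$$\underline{\mathrm{Hom}}_A(W,A)\otimes_AN\to\underline{\mathrm{Hom}}_A(W,N).$$
It is an isomorphism for $W=A\otimes Y$ with $Y$ compact. Both sides are left exact in $W$, so it is an isomorphism for every finitely presented $W$. The case $W=N$ says that $N$ is dualizable. If $N$ is a quotient of $A\otimes Y$, its dual embeds in $A\otimes Y^*$ and so is finitely generated.

(2) For an ordinary $R$-module $Z$ and any object $L$, we have
$$\omega\,\mathrm{Tor}_1^R(N,Z)=\mathrm{Tor}_1^R(\omega N,Z),\qquad \mathrm{Tor}_1^R(N,L\otimes Z)=L\otimes\mathrm{Tor}_1^R(N,Z).$$
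The powers of the radical of $\Lambda$ give every $R$-module a finite filtration. Its quotients are sums of modules $L\otimes Z$ with $L$ simple and $Z$ ordinary. The statement follows. ∎
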